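\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\form}[2]{\langle #1|#2\rangle}
\newcommand{\Fi}[1]{\mathrm{Fi}_{#1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OA}{\bar{\mathcal{A}}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\POmega}{\mathrm{P}\Omega}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\spl}{\colon\!}

\begin{document}
\title{Extremal elements without the Jacobi identity\\ and the Fischer group $\Fi{23}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
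We prove that a simple anticommutative algebra generated by extremal elements is either a Lie algebra or, in
characteristic $2$, the algebra of a class of $3$-transpositions. We determine the automorphism groups of the
finite dimensional algebras of the second kind. In particular, the $782$-dimensional algebra of
$\POmega_8^+(3)\spl\Sym_3$ has automorphism group $\Fi{23}$, and we give a short existence proof for $\Fi{23}$
starting from $\POmega_8^+(3)\spl\Sym_3$. This answers two questions of Cuypers, Horn, in 't panhuis and
Shpectorov.
\end{abstract}

\section{Introduction}\label{sec:intro}

A generating conjugacy class $D$ of involutions of a group is a class of \emph{$3$-transpositions} when no
product of two of its members has order above $3$. The members of $D$ are the points of the \emph{Fischer space}
$\Pi(D)$, in which each noncommuting pair $d,e$ lies on a line $\{d,e,d^e\}$.

Cuypers, Horn, in 't panhuis and Shpectorov \cite{chps} attached to $D$ an $\F_2$-algebra $\A(D)$ with basis
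$D$. If $d,e$ are distinct collinear points, then $de$ is the sum of their line and $\form{d}{e}=1$. For all
other pairs of points, both the product and the form are zero. The form is symplectic and associates with the
product, and $\OA(D)$ denotes the quotient of $\A(D)$ by its radical. They showed that $\OA(D)$ is a Lie algebra
precisely when all affine planes of $\Pi(D)$ lie in the radical, and they listed the simple Lie algebras
obtained in this way. Many of the algebras $\OA(D)$ are not Lie algebras, and these were left largely
unexplored. Their paper closes with the observation that $\POmega_8^+(3)\spl\Sym_3$ and $\Fi{23}$ have the same
algebra. It asks whether this leads to a construction of $\Fi{23}$, and whether $\Fi{23}$ is the full
automorphism group.

We answer these questions by first finding out what distinguishes the algebras $\OA(D)$. A point $d$ acts on
$\OA(D)$ by $u\mapsto u+du+\form{d}{u}d$, which is also how a long root element acts on a Lie algebra. This
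suggests the following definition. Let $A$ be an \emph{anticommutative} algebra over a field $\F$, that is,
$uu=0$ for all $u\in A$. We call $0\neq x\in A$ \emph{extremal} if there is a nonzero linear form $g_x$ on $A$
such that
\begin{itemize}
\item[(E1)] $x(xu)=2g_x(u)x$ and $g_x(x)=g_x(xu)=0$ for all $u\in A$;
\item[(E2)] the map $\sigma_x\colon u\mapsto u+xu+g_x(u)x$ is an automorphism of $A$.
\end{itemize}
For simple Lie algebras this is the usual notion \cite{csuw,ci}, with sandwiches excluded by the condition
$g_x\ne0$. Our main result says that, if the Jacobi identity is dropped from the theory of extremal elements,
then the only new simple algebras are those of $3$-transposition groups.

\begin{thm}\label{thm:main}
Let $A$ be a simple anticommutative algebra, of any dimension and over any field $\F$, which is generated by
extremal elements. Then one of the following holds:
\begin{enumerate}
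\item $A$ is a Lie algebra.
\item $\F$ has characteristic $2$, the map $x\mapsto\sigma_x$ is a bijection from the set of all extremal
elements of $A$ onto a class $D$ of $3$-transpositions, and its inverse induces an isomorphism
$\F\otimes\OA(D)\cong A$.
\end{enumerate}
Conversely, if $\F$ has characteristic $2$ and $\Pi(D)$ contains an affine plane, then $\F\otimes\OA(D)$ is
simple and generated by extremal elements.
\end{thm}

The proof uses no classification theorem. The Lie algebras in (a) are studied in \cite{ci,crs,cf}, and the
groups in (b) are classified in \cite{fischer,cuha}.

For $d\in D$ let $D_d$ be the set of points other than $d$ that commute with $d$. We write $d\theta e$ if
$D_d=D_e$, and $d\tau e$ if $d$ and $e$ have the same neighbors in the collinearity graph. The class $D$ is
\emph{irreducible} if both relations are trivial. Factoring out $\tau$ does not change $\OA(D)$, so there is no
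loss in the hypothesis on $\tau$ below. Groups are named as in the Atlas \cite{atlas}.

\begin{thm}\label{thm:aut}
Let $D$ be a finite class of $3$-transpositions with $\tau$ trivial, and let $\F$ be a field of characteristic
$2$. Suppose that $A=\F\otimes\OA(D)$ is not a Lie algebra. Then $\Aut(A)$ is finite and independent of $\F$,
and one of the following holds:
\begin{enumerate}
\item $D$ is a class of reflections of a nondegenerate orthogonal space $V$ over $\F_3$, and
$\Aut(A)=\mathrm{PO}(V)$.
\item $D$ is the class of $\POmega_8^+(3)\spl\Sym_3$ or of $\Fi{23}$, and $\Aut(A)=\Fi{23}$.
\item $D$ is the class of $\Fi{24}$, and $\Aut(A)=\Fi{24}$.
\item $\theta$ is nontrivial, and either $\Aut(A)=\Aut(\Pi(D))$ or $A$ is isomorphic to one of the algebras in
{\rm(a)--(c)}.
\end{enumerate}
\end{thm}

The extra automorphisms in (b) can be written down explicitly in a lift of the algebra to characteristic zero.
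This gives an existence proof for $\Fi{23}$.

\begin{thm}\label{thm:fi}
Let $D$ be the class of $3240$ $3$-transpositions of $G=\POmega_8^+(3)\spl\Sym_3$, and let $E$ consist of the
$360$ of them lying in a subgroup $\POmega_8^+(2)\spl\Sym_3$. Define a form on $\R D$ by letting $(d,e)$ be $8$,
$0$ or $-1$ when $de$ has order $1$, $2$ or $3$, respectively. Let $\N$ be the quotient of $\R D$ by the radical.
\begin{enumerate}
\item There is a vector $p\in\N$ with $(p,d)=0$ for $d\in E$ and $(p,d)=-1$ for $d\in D\setminus E$.
\item There is an isometry $\sigma$ of $\N$ which fixes each $d\in E$ and maps each $d\in D\setminus E$ to $p^d$.
\item The group $\langle G,\sigma\rangle$ permutes the vectors in $D\cup p^G$ and is generated by an irreducible
class of $31671$ $3$-transpositions. It is the Fischer group $\Fi{23}$.
\end{enumerate}
\end{thm}

The proof of Theorem \ref{thm:fi} needs no computer and does not assume that any sporadic group exists. Fischer's
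classification is used only to name the resulting group. Theorem \ref{thm:aut} does depend on that
classification, and also on some dimensions computed by machine in \cite{chps}.

Let us compare these results with earlier work. The algebras $\A(D)$ were rediscovered by De Medts and Stout
\cite{dms} as the characteristic $2$ versions of Matsuo algebras. In other characteristics, Hall, Rehren and
Shpectorov \cite{hrs} characterized the quotients of Matsuo algebras with parameter $\eta\neq\frac12$ by a
fusion law. For $\eta=\frac12$ it has been conjectured that Jordan algebras are the only further examples; see
\cite{gss}. Theorem \ref{thm:main} is a characteristic $2$ counterpart of that statement, with Lie algebras in
the place of Jordan algebras. We borrow two ideas from this area. Moving a generator along a conic is the method
of solid subalgebras of Gorshkov, Shpectorov and Staroletov \cite{gss}, and the link between such conics and
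derivations is due to Desmet \cite{desmet}. Desmet \cite{desmet2} has also determined the identity components of
the automorphism groups of Matsuo algebras in characteristic other than $2$.

Several existence proofs for $\Fi{23}$ have followed Fischer's own; see \cite{asch} for one through the Monster
and \cite{kim} for a computational one. Closest to ours are Norton's work on a $783$-dimensional algebra for
$3\cdot\Fi{24}$ \cite{norton} and H\"ohn's recent construction of all three Fischer groups from the Golay code
and the Parker loop \cite{hoehn}. Our input consists only of the two orthogonal groups in Theorem \ref{thm:fi}.

In Section \ref{sec:form} we construct an invariant form, describe extremal elements by quadratic equations, and
prove the converse part of Theorem \ref{thm:main}. Section \ref{sec:main} completes the proof of that theorem.
Section \ref{sec:fi} contains the construction of $\Fi{23}$ and can be read on its own. Theorem \ref{thm:aut} is
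proved in Section \ref{sec:aut}.

\section{Extremal elements and the invariant form}\label{sec:form}

Let $A$ be an anticommutative algebra generated by extremal elements. We write $L_u$ for the map $v\mapsto uv$,
and $u^x$ for $\sigma_x(u)$. Automorphisms permute the extremal elements, and $xy=y^x-y-g_x(y)x$. Hence the
extremal elements span $A$.

\begin{lemma}\label{lem:odd}
If the characteristic of $\F$ is not $2$, then $A$ is a Lie algebra.
\end{lemma}

\begin{proof}
Let $x$ be extremal and $L=L_x$. Then $L^3=0$ and $\sigma_x=\exp(L)$. Consider
\[\exp(\lambda L)(uv)-\exp(\lambda L)u\cdot\exp(\lambda L)v\]
as a polynomial in $\lambda$. Its constant term is zero, and by (E1) so are its terms of degree $3$ and $4$. It
vanishes at $\lambda=\pm1$, so its linear term is zero too. Thus $L_x$ is a derivation. Since the extremal
elements span $A$, the Jacobi identity follows.
\end{proof}

For the rest of this section and the next, $\F$ has characteristic $2$. So $A$ is commutative, and $L_x^2=0$ and
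$\sigma_x^2=1$ for extremal $x$. The next result is known for Lie algebras \cite{csuw,ci}. In its proof an
extremal element is regarded as a pair $(x,g_x)$.

\begin{prop}\label{prop:form}
If $A$ is simple, then it has a nondegenerate symplectic form such that $g_x=\form{x}{\cdot}$ for all extremal
$x$, and $\form{uv}{w}=\form{u}{vw}$ for all $u,v,w\in A$.
\end{prop}

\begin{proof}
Let $x,y$ be extremal, and put $h=xy$, $\alpha=g_x(y)$ and $\beta=g_y(x)$. We first show that $\alpha=\beta$.
The space $B=\langle x,y,h\rangle$ is a subalgebra, and $hB=0$. Let $a,b,c$ be the maps induced on $A/B$ by
$L_x,L_y,L_h$. The relation $\sigma_xL_y\sigma_x=L_{y^x}$ and its mirror image give
\[aba+\alpha a=c+ab+ba=bab+\beta b.\]
Multiplying the outer equality by $a$ on the left, and separately by $b$ on the right, we find
$\beta ab=abab=\alpha ab$. Suppose $\alpha\neq\beta$. Then $ab=0$, by symmetry $ba=0$, and so $\alpha a=\beta b$.

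Assume $\beta=0$. Then $a=0$, so $xA\subseteq B\cap\ker g_x=\langle x,h\rangle$. This subspace is invariant under
$\sigma_y$, so it also contains $x^yA=(x+h)A$. It is therefore a nonzero ideal with zero product, a
contradiction. The case $\alpha=0$ is symmetric.

Assume $\alpha\beta\ne0$. Put $x'=h+\alpha x$, $y'=h+\beta y$ and $U=\langle x',y'\rangle$. The plane $U$ is
invariant under $\sigma_x$ and $\sigma_y$, and $r=\sigma_x\sigma_y$ acts on it with determinant $1$ and trace
$\alpha\beta$. So $r-1$ is invertible on $U$. On the other hand $r$ fixes $h$ and acts on $A/B$ as $1+a+b$, so
$(r-1)^3A\subseteq U$. Hence $A=U\oplus A_0$, where $A_0$ is the generalized $1$-eigenspace of $r$. We have
$h\in A_0$, $A_0A_0\subseteq A_0$, $A_0U\subseteq U$ and $UU\subseteq\F h$, and $A_0$ is invariant under
$\sigma_x$ and $\sigma_y$.

For $w\in A_0$, the $U$-component of $\alpha w^x$ is $x'w+g_x(w)x'$, and it must be zero. The same holds for
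$y'$, so $L_w$ is diagonal on $U$. Now let $z$ be extremal, with $A_0$-component $w$. For $u\in U$, the
$U$-component of $z(zu)=0$ is $w(wu)$. Thus $wU=0$. These elements $w$ span $A_0$, so $A_0$ is a proper ideal.
Then $A_0=0$ and $AA\subseteq\F h=0$, again a contradiction.

So $g_x(y)=g_y(x)$ for all extremal $x,y$. As these span $A$, there is a unique bilinear form with
$\form{x}{\cdot}=g_x$, and it is symplectic and invariant under $\Aut(A)$. The involutory isometry $\sigma_x$ is
self-adjoint, as is the map $u\mapsto g_x(u)x$. Hence $L_x$ is self-adjoint, and the form associates with the
product. Its radical is a proper ideal, and so is zero.
\end{proof}

From now on we assume that $A$ has a form as in Proposition \ref{prop:form}. Let $u\otimes v$ be the map
$w\mapsto\form{v}{w}u$, and put $u\vee v=u\otimes v+v\otimes u$. Define
\[J(u,z)=[L_u,L_z]+L_{uz},\qquad P_u(z)=L_uL_zL_u+u\vee uz+\form{u}{z}L_u.\]
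Then $J(u,v)w=u(vw)+v(wu)+w(uv)$ is symmetric in $u,v,w$. Moreover, $J(u,\cdot)=0$ if and only if $L_u$ is a
derivation.

\begin{lemma}\label{lem:eq}
Every extremal element $u$ satisfies
\begin{equation}\label{eq:ext}
L_u^2=0,\qquad J(u,z)=P_u(z)\quad\text{for all }z\in A.
\end{equation}
Conversely, if $R$ is a commutative $\F$-algebra and $u\in R\otimes A$ satisfies \eqref{eq:ext}, then
$\sigma_u=1+L_u+u\otimes u$ is an isometric automorphism of $R\otimes A$.
\end{lemma}

\begin{proof}
Suppose $L_u^2=0$. Then $\sigma_u$ is self-adjoint and $\sigma_u^2=1$. Furthermore,
\[\sigma_uL_z\sigma_u=L_z+[L_u,L_z]+u\vee uz+L_uL_zL_u,\qquad L_{\sigma_uz}=L_z+L_{uz}+\form{u}{z}L_u.\]
These two maps agree exactly when $J(u,z)=P_u(z)$.
\end{proof}

\begin{lemma}\label{lem:basic}
Let $x$ be extremal, let $z\in A$, and put $I_x=xA+\F x$.
\begin{enumerate}
\item $I_x$ is totally isotropic, $xI_x=0$, and $J(x,z)A\subseteq I_x$.
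\item $L_xJ(x,z)=J(x,z)L_x=0$ and $L_xL_{xz}=L_{xz}L_x=L_xL_zL_x$.
\item If $y$ is extremal, $xy=0$ and $\form{x}{y}\neq0$, then $L_x=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) and the first half of (b) are immediate from \eqref{eq:ext}. The second half of (b) follows from
$L_{xz}=[L_x,L_z]+J(x,z)$. In (c), put $g=\form{x}{y}$. Then $y^x=y+gx$ is extremal, so $(L_y+gL_x)^2=0$ and
$[L_x,L_y]=0$. Hence $0=J(x,y)=P_x(y)=gL_x$.
\end{proof}

We can now prove the converse in Theorem \ref{thm:main}. It improves on \cite[Proposition 2.5]{chps}, where
$\OA(D)$ is shown to be semisimple for finite $D$.

\begin{prop}\label{prop:simple}
If $\Pi(D)$ contains an affine plane, then $A=\F\otimes\OA(D)$ is simple and the points of $D$ are extremal in $A$.
\end{prop}

\begin{proof}
A point $d$ satisfies (E1) with $g_d=\form{d}{\cdot}$, and $\sigma_d$ is induced by conjugation with $d$. So $d$
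is extremal. Three points $x,y,z$ generating an affine plane satisfy $\form{xy}{z}=1$. The equality
$J(x,y)z=P_x(y)z$ then shows that $x\in AA$. By conjugacy $A=AA$, and so no nonzero element annihilates $A$.

Let $I$ be a nonzero ideal. We claim that $I$ contains every point $x$ with $xI\neq0$. Choose $u\in I$ and
$z\in D$ with $\form{xu}{z}\ne0$. From $J(x,u)z=P_x(u)z$ we get
\[\form{xu}{z}x+\form{x}{u}xz\in I.\]
Multiplying by $z$ gives $xz\in I$, and then $x\in I$, as claimed. So $I$ contains a point. By Lemma
\ref{lem:basic}(c) and the claim, it contains all points collinear with that point. Since $\Pi(D)$ is connected,
$I=A$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Throughout this section $A$ is simple and $\F$ has characteristic $2$. The main step is to show that two
extremal elements can violate the Jacobi identity only if their inner product is $1$. So let $x,y$ be extremal
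with $g=\form{x}{y}\neq1$, and put
\[h=xy,\qquad d=x+y,\qquad K=J(x,y),\qquad \delta=[L_x,L_y]=L_h+K.\]

\begin{lemma}\label{lem:conic}
Let $R$ be a commutative $\F$-algebra, and let $\beta,\kappa\in R$ be a zero of the polynomial
$c=\beta^2+g\beta\kappa+g\kappa^2+\beta$. Then $u(\beta,\kappa)=x+\beta d+\kappa(h+gx)$ satisfies \eqref{eq:ext}.
\end{lemma}

\begin{proof}
For $u=u(\beta,\kappa)$, the maps $L_u^2$ and $J(u,z)+P_u(z)$ are polynomials in $\beta,\kappa$ of degree at most
$2$. We show that they are multiples of $c$. They vanish at the points
\[(0,0),\quad(1,0),\quad(1,1),\quad(g,1),\quad(g,1+g),\]
which correspond to the extremal elements $x$, $y$, $y^x$, $x^y$ and $(x^y)^x$. If $g\neq0$, these are five
distinct points of the absolutely irreducible conic $c=0$, and we are done.

Let $g=0$. Then the polynomials vanish on $\{0,1\}^2$, so they are combinations of $c=\beta^2+\beta$ and
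$\kappa^2+\kappa$. The coefficients of $\kappa^2$ are $L_h^2$ and $P_h(z)$, and we have to show that these are
zero. By Lemma \ref{lem:basic}(b) and \eqref{eq:ext}, the map $M=L_xL_yL_x$ satisfies
\[M=L_xL_h=L_hL_x=L_x\delta=\delta L_x=K+x\vee h.\]
The same holds with $x$ and $y$ interchanged, and so $L_dL_h=L_hL_d=d\vee h$. Also $L_d^2=\delta$ and
$L_h^2=L_{x+h}^2=0$.

The coefficient of $\beta\kappa$ in $J(u,z)+P_u(z)$ is zero, that is,
\[L_hL_zL_d+L_dL_zL_h+d\vee hz+h\vee dz+\form{h}{z}L_d+\form{d}{z}L_h=0.\]
Multiplying on the right by $L_d$ gives
\[L_hL_z\delta+h\vee\delta z+d\vee d(hz)+\form{h}{z}\delta+\form{d}{z}\,d\vee h=0.\]
Since $d(hz)=\form{h}{z}d+\form{d}{z}h$, this simplifies to
\begin{equation}\label{eq:one}
L_hL_z\delta=h\vee\delta z+\form{h}{z}\delta.
\end{equation}
Multiplying \eqref{eq:one} on the right by $L_x$ gives $L_hL_zM=h\otimes Mz+\form{h}{z}M$. Now
$L_hL_z(x\vee h)=Mz\otimes h$ and $h\vee Mz=h\vee Kz+\form{h}{z}\,x\vee h$. Therefore
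\begin{equation}\label{eq:two}
L_hL_zK=h\vee Kz+\form{h}{z}K.
\end{equation}
The sum of \eqref{eq:one} and \eqref{eq:two} is the required identity $P_h(z)=0$.
\end{proof}

The conic yields a family of automorphisms. We extract what we need from its expansion to second order.

\begin{prop}\label{prop:key}
We have $J(x,y)=0$, and $L_{xy}$ is a derivation of $A$.
\end{prop}

\begin{proof}
Let $R=\F[\epsilon]/(\epsilon^3)$ and $p=u(g\epsilon^2,\epsilon)=x+\epsilon(h+gx)+\epsilon^2gd$. By Lemmas
\ref{lem:conic} and \ref{lem:eq}, $\phi=\sigma_x\sigma_p$ is an isometric automorphism of $R\otimes A$. The
coefficient of $\epsilon$ in $\phi$ is
\[\sigma_x(L_h+gL_x+x\vee h)=L_h+gL_x+x\vee h+L_xL_yL_x=L_h+K=\delta.\]
Write $\phi=1+\epsilon\delta+\epsilon^2\delta_2$. Then $\delta$ is a self-adjoint derivation, and for $u,v\in A$
we have
\begin{align}
\delta_2(uv)&=(\delta_2u)v+u(\delta_2v)+(\delta u)(\delta v),\label{eq:aut2}\\
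\form{\delta u}{\delta v}&=\form{u}{\delta_2v}+\form{v}{\delta_2u}.\label{eq:iso2}
\end{align}

Let $w$ be extremal, and put $\mu=\form{x}{w}$ and $\nu=\form{p}{w}$. As $\form{xw}{pw}=0$, we obtain
\[\form{w}{\phi w}=\form{\sigma_xw}{\sigma_pw}=(\mu+\nu)^2+(\mu+\nu)\form{xp}{w}+\mu\nu\form{x}{p}.\]
Here $xp=\epsilon^2gh$ and $\form{x}{p}=\epsilon^2g^2$, while $\mu+\nu\equiv\epsilon(\form{h}{w}+g\mu)$ modulo
$\epsilon^2$. So the right side equals $\epsilon^2\form{h}{w}^2$. Consequently the quadratic form
\[q(u)=\form{u}{\delta_2u}+\form{h}{u}^2\]
vanishes on all extremal elements. By \eqref{eq:iso2}, its polar form is $\form{\delta u}{\delta v}$.

Now let $u,v$ be extremal, with $m=\form{u}{v}$. We compute $q(uv)$ in two ways. Note that
$\delta u=hu+J(u,x)y\in I_u$, and likewise $\delta v\in I_v$. Thus $u(\delta u)=v(\delta v)=0$, and so
$\delta(uv)=(\delta u)v+u(\delta v)$ is orthogonal to both $\delta u$ and $\delta v$. Expanding
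$0=q(v^u)=q(uv+v+mu)$, we find $q(uv)=m\form{\delta u}{\delta v}$. On the other hand, $uv$ is orthogonal to $uA$
and $vA$, so \eqref{eq:aut2} gives $\form{uv}{\delta_2(uv)}=\form{uv}{(\delta u)(\delta v)}$. Hence
\begin{equation}\label{eq:square}
\form{h}{uv}^2=\form{(uv)\,\delta u+m\,\delta u}{\delta v}.
\end{equation}

Write $\delta u=us+\lambda u$ with $s\in A$ and $\lambda\in\F$. By Lemma \ref{lem:basic}(b) and \eqref{eq:ext},
\[(uv)(us)=J(u,v)s+\form{uv}{s}u+\form{u}{s}uv+m\,us.\]
The vectors $J(u,v)s$ and $uv$ lie in $I_v$, and $(uv)u=0$. So, modulo $I_v$,
\[(uv)\,\delta u+m\,\delta u\equiv(\form{us}{v}+m\lambda)u=\form{\delta u}{v}u.\]
Since $I_v$ is totally isotropic and contains $\delta v$, the right side of \eqref{eq:square} is
$\form{\delta u}{v}^2$. Taking square roots, $\form{hu}{v}=\form{\delta u}{v}$ for all extremal $u,v$. Thus
$L_h=\delta$ and $K=0$.
\end{proof}

Let $N$ be the subspace of all $c\in A$ for which $L_c$ is a derivation.

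\begin{lemma}\label{lem:nucleus}
If $A$ is not a Lie algebra, then $N=0$.
\end{lemma}

\begin{proof}
The multilinear form
\[\Phi(u,v,w,z)=\form{J(u,v)w}{z}=\form{uv}{wz}+\form{uw}{vz}+\form{uz}{vw}\]
is alternating, and $c\in N$ if and only if $\Phi(c,\cdot,\cdot,\cdot)=0$. Call a quadruple of extremal elements
\emph{proper} if $\Phi$ is nonzero on it. Let $(u,v,w,z)$ be proper. By Proposition \ref{prop:key}, any two of its
members have inner product $1$. By Lemma \ref{lem:basic}(b) we have $\Phi(u,uv,w,z)=0$, so $(u,v^u,w,z)$ is
proper as well.

Let $c\in N$ and $f=\form{c}{\cdot}$. Since $c^u\in N$, we have $cu+f(u)u\in N$, and similarly for $v,w,z$. The
self-adjoint derivation $L_c$ annihilates $\Phi$, and therefore
\[0=\Phi(cu,v,w,z)+\dots+\Phi(u,v,w,cz)=f(u+v+w+z)\,\Phi(u,v,w,z).\]
Comparing this with the same relation for $(u,v^u,w,z)$ gives $f(v)=f(v^u)$. Hence $f(uv)=f(u)=f(v)$ for any two
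members $u,v$ of a proper quadruple. As $vw=v+w+v^w$, it follows that $f(u(vw))=f(u)$. Thus
\[0=\Phi(u,v,w,c)=f(u)+f(v)+f(w)=f(u).\]

Every extremal element outside $N$ lies in a proper quadruple. So the set $Y$ of these elements is orthogonal to
$N$, and it is nonempty because $A$ is not a Lie algebra. For $u\in Y$ and $v$ extremal we have
$uv=u^v+u+\form{u}{v}v$. Here $u^v\in Y$, and $v\in Y$ if $\form{u}{v}\neq0$. So $Y$ spans an ideal, which must
be $A$. Hence $N=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of Lemma \ref{lem:odd} and Proposition \ref{prop:simple}, we may assume that $\F$ has characteristic $2$
and that $A$ is not a Lie algebra. Let $x,y$ be extremal. If $\form{x}{y}\neq1$, then $xy\in N=0$ by Proposition
\ref{prop:key} and Lemma \ref{lem:nucleus}, and $\form{x}{y}=0$ by Lemma \ref{lem:basic}(c). Then $y^x=y$, so
$\sigma_x$ and $\sigma_y$ commute. If $\form{x}{y}=1$, then $y^x=x+y+xy=x^y$, and $y^x\ne y$ since
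$\form{y^x}{y}=1$. So $\sigma_x\sigma_y$ has order $3$ and $xy=x+y+y^x$.

In particular, $\sigma_x$ determines the inner products of $x$ with all extremal elements. So $\sigma_x\neq1$,
and $x\mapsto\sigma_x$ is injective. Join $x$ and $y$ when $\form{x}{y}=1$. A connected component of this graph
spans an ideal, hence spans $A$, and it is orthogonal to all other components. So the graph is connected, and
the involutions $\sigma_x$ form a single class $D$ of $3$-transpositions. The linear map $\F\otimes\A(D)\to A$
sending $\sigma_x$ to $x$ is onto and preserves products and forms. Its kernel is therefore the radical.
\end{proof}

\begin{remark}
Simplicity cannot be dropped. Take $L=\mathfrak{sl}_3(\F_4)$ with its trace form, and define a product on
$L\oplus\F_4j$ by $uv=[u,v]+\form{u}{v}j$ for $u,v\in L$, and $jL=0$. This is not a Lie algebra, since
$J(u,v)w=\form{[u,v]}{w}j$. It is generated by the extremal elements $x+j$, with $x$ a long root element of $L$.
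The corresponding involutions are the transvections of $\mathrm{PSL}_3(4)$, which are not $3$-transpositions.
\end{remark}

\section{\boldmath A construction of $\Fi{23}$}\label{sec:fi}

In this section we prove Theorem \ref{thm:fi}, and we keep its notation. Let $H=\POmega_8^+(2)\spl\Sym_3$ be the
subgroup generated by $E$, and let $H_0$ be its simple normal subgroup. We use the following standard facts; see
\cite{atlas,kleidman} for the groups and \cite{bvm} for the graphs.
\begin{itemize}
\item[(F1)] $H$ is maximal in $G$, of index $28431$. The class $D$ is the union of three subspaces $D_1,D_2,D_3$
of size $1080$, which are permuted transitively by $H$. Points in different parts are collinear, and a point of
one part interchanges the other two parts. Each $E_i=E\cap D_i$ has $120$ points.
\item[(F2)] The collinearity graphs on $D_i$, on $E_i$ and on $D_u$, for $u\in D$, have the spectra
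\[728^1\,8^{819}\,(-28)^{260},\qquad 56^1\,8^{35}\,(-4)^{84},\qquad 224^1\,8^{182}\,(-10)^{168}.\]
\item[(F3)] $H_0$ is transitive on the $960$ points of $D_i\setminus E_i$, with stabilizer $\mathrm{Alt}_9$. The
irreducible constituents of the permutation character have degrees $1$, $84$, $175$ and $700$.
\end{itemize}

By (F1) and (F2), the Gram matrix on $D$ has the nonzero eigenvalues $-2880$, $360$ and $36$, with
multiplicities $1$, $2$ and $780$. So $\N$ has signature $(782,1)$. Let $s_i$ be the sum of the points of $D_i$,
and let $s=s_1+s_2+s_3$. Then $(s,d)=-2880$ for $d\in D$, the space $s^\perp$ is positive definite, and $s$ spans
the fixed space of $G$.

A subspace of $\N$ containing a vector of negative norm is nondegenerate, so its dimension is the rank of a Gram
matrix. Thus (F2) shows that $\N_i=\langle D_i\rangle$, $\langle E_i\rangle$ and $\langle D_u\rangle$ have
dimensions $261$, $85$ and $169$. Hence $\N=\N_1\oplus\N_2\oplus\N_3$ and $\dim\langle E\rangle=255$. By (F3), the
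$H_0$-module $\N_i/\langle E_i\rangle$ is the sum of two absolutely irreducible modules, of dimensions $1$ and $175$.

For $x,y\in D$ put $xy=y^x-y+(x,y)x$. This equals $8x$, $0$ or $x^y-x-y$, so the product is commutative. The
expression $(xy,z)$ is visibly symmetric in $y$ and $z$. Hence the form associates with the product, and the
product passes to $\N$. With respect to the idempotents $x/8$, the algebra $\N$ is a quotient of the Matsuo
algebra of $D$ with parameter $\eta=-\frac14$. Reducing the structure constants modulo $2$ gives back $\A(D)$.
For $x\in\N$ we define the self-adjoint map
\[\sigma_x\colon a\mapsto a+xa-(x,a)x.\]
If $x\in D$, then $\sigma_x(a)=a^x$.

\begin{lemma}\label{lem:trace}
Let $u\in D_i$. Then $\sigma_u$ has trace $79$ on $\N$, and its fixed space in $\N_i$ is spanned by $u$ and $D_u$.
\end{lemma}

\begin{proof}
The projection of $\R D_i$ onto the $(-28)$-eigenspace has entries $\frac1{36}((d,e)+\frac23)$. The involution
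$u$ fixes $352$ points of $D_i$ and maps each of the other $728$ to a collinear point. So its trace on this
eigenspace is $\frac1{36}(352\cdot8-728+720)=78$, and its trace on $\N_i$ is $79$. It interchanges the other two
summands of $\N$. Its fixed space in $\N_i$ has dimension $170$ and contains $\R u\perp\langle D_u\rangle$, which
has the same dimension.
\end{proof}

A point of $E$ is collinear with $56+240$ other points of $E$. By (F3) and double counting, a point outside $E$
is collinear with $120\cdot(728-56)/960+240=324$ points of $E$. Hence
\begin{equation}\label{eq:p}
p=\frac1{36}\Big(\sum_{e\in E}e-\frac s{10}\Big)
\end{equation}
satisfies Theorem \ref{thm:fi}(a). It is fixed by $H$, and $(p,p)=8$ and $(p,s)=-2880$.

Put $\sigma=\sigma_p$. This map commutes with $H$. From $pd=p^d-p+(p,d)d$ we obtain
\[\sigma d=d\quad(d\in E),\qquad \sigma d=p^d\quad(d\in D\setminus E).\]
Thus $(\sigma s,d)=(s,\sigma d)=(s,d)$ for all $d\in D$, and so $\sigma s=s$. By \eqref{eq:p} also $\sigma p=p$,
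which means that $pp=8p$. The trace of multiplication by $x$ is a $G$-invariant linear function of $x$, and so is
a multiple of $(x,s)$. Hence $\sigma$ has trace $79$, like the maps $\sigma_u$.

\begin{lemma}\label{lem:isometry}
The map $\sigma$ is an isometry, and so $\sigma^2=1$.
\end{lemma}

\begin{proof}
Consider the $H$-invariant symmetric bilinear forms
\[\beta(a,b)=(\sigma a,\sigma b)-(a,b),\qquad \gamma(a,b)=(\sigma a,b)-(a,b),\qquad \pi(a,b)=(p,a)(p,b).\]
All three have $E$ in their radical, and $s$ lies in the radical of $\beta$. Let $v\in D_i\setminus E$ and
$w\in D_j\setminus E$. Then $\pi(v,w)=1$ and $\gamma(v,w)=(p,w^v)-(v,w)$. So $\gamma(v,v)=-9$, and for distinct
collinear $v,w$ the value $\gamma(v,w)$ is $1$ if $w^v\in E$ and $0$ otherwise. In particular, $\pi$ and $\gamma$
are linearly independent on $\N_i\times\N_j$. The $H_0$-invariant pairings of $\N_i/\langle E_i\rangle$ with
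$\N_j/\langle E_j\rangle$ form a space of dimension at most $2$. So $\beta=\lambda\pi+\mu\gamma$ on
$\N_i\times\N_j$, for some $\lambda,\mu\in\R$.

Choose $v,w$ with $e=w^v\in E$. Then $w=eve=vev$, and so
\[(p^v,p^w)=(p^v,p^{ve})=(p,p^w)=(p,\sigma w)=(p,w)=-1=(v,w).\]
Thus $\lambda+\mu=0$. If $i=j$, then $\beta(v,v)=0$ gives $\lambda-9\mu=0$, so $\lambda=\mu=0$.

Now let $i\neq j$. By (F3), $\beta(v,s_j)$ does not depend on $v\in D_i\setminus E$. Applying an element of $E_i$
shows that it is the same for both $j\ne i$. As $\beta(v,s)=\beta(v,s_i)=0$, it is zero. This says that
$960\lambda+120\mu=0$, so again $\lambda=\mu=0$.
\end{proof}

\begin{lemma}\label{lem:commuting}
If $u,v\in D\setminus E$ are distinct and commute, then $p^up^v=0$.
\end{lemma}

\begin{proof}
Let $g$ be the involution $uv$ of $G$, and put $q=p^g$. By Lemma \ref{lem:isometry},
$(p,q)=(p^v,p^u)=(v,u)=0$. We claim that $(\sigma q,w)=(q,\sigma w)$ is zero for all $w=e^g$ with $e\in E$. If
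$w\in E$, then $(q,\sigma w)=(p,e)=0$. Otherwise
\[(q,\sigma w)=(p^g,p^{geg})=(p,p^{ge})=(p,q)=0.\]
By \eqref{eq:p}, we have $36q=\sum_{e\in E}e^g-s/10$. Hence $(\sigma q,q)=288/36=8$. So $\sigma q-q$ has norm $0$
and lies in $s^\perp$, which gives $\sigma q=q$. Therefore $pq=0$, and applying $u$ yields $p^up^v=0$.
\end{proof}

\begin{prop}\label{prop:sigma}
The map $\sigma$ is an automorphism of the algebra $\N$.
\end{prop}

\begin{proof}
Put $\Psi(a,b)=\sigma(ab)-(\sigma a)(\sigma b)$. Since $\sigma$ is an isometry of order $2$, for $u\in D$ we have
\begin{equation}\label{eq:psi}
\Psi(u,\cdot)=\sigma\sigma_u-\sigma_{\sigma u}\sigma.
\end{equation}
This is zero for $u\in E$. Also $\Psi(u,u)=0$ for all $u\in D$, because $pp=8p$. Together with Lemma
\ref{lem:commuting}, this shows that $\Psi(u,\cdot)$ vanishes on $u$ and $D_u$. By Lemma \ref{lem:trace} it
vanishes on $v+w$ for every line $\{u,v,w\}$ contained in some $D_i$. Going around such a line,
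\[\Psi(u,v)=-\Psi(u,w)=\Psi(v,w)=-\Psi(v,u),\]
so $\Psi(u,v)=0$. Thus $\Psi(\N_i,\N_i)=0$.

As $H$ is transitive on $D\setminus E$, it remains to show that the kernel $K$ of $\Psi(u,\cdot)$ is all of $\N$,
for one $u\in D_1\setminus E$. We know that $K$ contains $\N_1$ and $E$. In particular, $\N=K\oplus K^\perp$. Put
$\rho=\sigma\sigma_u$. Since $\sigma_{\sigma u}=\sigma_u\sigma\sigma_u$, equation \eqref{eq:psi} shows that $K$
is the fixed space of $\rho^3$. So $K$ and $K^\perp$ are invariant under $\sigma$ and $\sigma_u$.

The fixed space $\N_+$ of $\sigma$ has dimension $(783+79)/2=431$. Hence $\N_+/\langle E\rangle$ is an
$H$-submodule of $\N/\langle E\rangle$ of dimension $176$. As an $H_0$-module it must be the sum of irreducibles
of dimensions $1$ and $175$, so all its $H_0$-submodules are $H$-invariant. The images of the three spaces
$(1+\sigma)\N_i$ are $H_0$-submodules which span it and are permuted transitively by $H$. So each of them is the
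whole module, and
\[\N_+=\langle E\rangle+(1+\sigma)\N_1\subseteq K.\]
Therefore $\sigma=-1$ on $K^\perp$.

On $K$ we have $\rho^3=1$, so $\sigma$ and $\sigma_u$ are conjugate there. They have the same trace on $\N$ and on
$K$, and hence also on $K^\perp$. This forces $\sigma_u=-1$ on $K^\perp$. But then $\rho=1$ on $K^\perp$, and so
$K^\perp=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fi}]
Only (c) is left. Let $X$ be the orbit of $\langle G,\sigma\rangle$ containing $D$. It contains $p^G$, so
\[|X|\geq3240+28431=31671.\]
By Proposition \ref{prop:sigma}, each $x/8$ with $x\in X$ is a primitive axis of Jordan type $-\frac14$, with
Miyamoto involution $\sigma_x$. By \cite[Theorem 1.1]{hrs}, two distinct axes of this type generate the Matsuo
algebra of two commuting points or of a line. So for distinct $x,y\in X$, either $xy=0$ or
$\sigma_xy=\sigma_yx$. In the first case $(x,y)=0$, and $\sigma_x$ commutes with $\sigma_y$. In the second case
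$(x,y)=-1$, and $\sigma_x\sigma_y$ has order $3$. Thus the $\sigma_x$ form a class of $3$-transpositions
generating $\langle G,\sigma\rangle$. The set $X$ is finite, as a vector is determined by its inner products
with $D$.

We bound $n=|X|$ by the usual argument for spherical codes \cite{dgs}. The vectors $\bar x=x-s/3240$ lie in
$s^\perp$ and satisfy $(\bar x,\bar y)=(x,y)+\frac89$. Their sum is fixed by $G$, and so is zero. For fixed $x$,
\[72=\sum_{y\in X}(x,y)\big((x,y)+1\big)=\sum_{y\in X}(\bar x,\bar y)^2-\frac{8n}{81}.\]
Hence the Gram matrix of the $\bar x$, which has rank $782$, has trace $80n/9$, and its square has trace
$n(72+8n/81)$. The Cauchy--Schwarz inequality gives $(80n/9)^2\leq782\,n(72+8n/81)$, that is, $n\leq31671$.

So $X=D\cup p^G$ and equality holds. All nonzero eigenvalues of the Gram matrix of the $\bar x$ are then $360$,
and the graph on $X$ given by $(x,y)=-1$ has spectrum $28160^1\,8^{30888}\,(-352)^{782}$. As neither $0$ nor $-1$
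is an eigenvalue, the $\sigma_x$ are distinct and both $\tau$ and $\theta$ are trivial. The group acts faithfully
on $X$, so its center is trivial. Among the irreducible classes, only the five sporadic ones contain $E$
\cite{cuha}, and the one with $31671$ points is by definition that of $\Fi{23}$.
\end{proof}

\section{Automorphism groups}\label{sec:aut}

Let $D$ and $A=\F\otimes\OA(D)$ be as in Theorem \ref{thm:aut}, and let $\hat D$ be the set of all extremal
elements of $A$. Since $A$ is not a Lie algebra, $\Pi(D)$ contains an affine plane
\cite[Proposition 2.9]{chps}. By Theorem \ref{thm:main}, we may view $\hat D$ as a class of $3$-transpositions
with $A=\F\otimes\OA(\hat D)$. As $\tau$ is trivial on $D$, the space $\Pi(D)$ is a subspace of $\Pi(\hat D)$,
and it spans $A$.

The inner products of an element of $\hat D$ with the points of $D$ lie in $\F_2$. So $\hat D$ is the set of
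nonzero solutions of \eqref{eq:ext} in $\OA(D)$. In particular, it is finite and independent of $\F$. Every
automorphism of $A$ permutes $\hat D$, and every automorphism of $\Pi(\hat D)$ acts on $\OA(\hat D)$. Hence
\begin{equation}\label{eq:autgroup}
\Aut(A)=\Aut(\Pi(\hat D)).
\end{equation}
It remains to identify $\hat D$.

\begin{lemma}\label{lem:irr}
If $\hat D\neq D$, then $\hat D$ is irreducible.
\end{lemma}

\begin{proof}
The relation $\tau$ is trivial on $\hat D$, because the form on $A$ is nondegenerate. Suppose $\theta$ is
nontrivial. Then each $\theta$-class $C$ is a subspace of at least three mutually collinear points. For distinct
$d,d'\in C$, the vector $d+d'$ is nonzero and orthogonal to all points of $\hat D$ other than $d$ and $d'$. Since
$D$ spans $A$, it contains $d$ or $d'$. So $D$ misses at most one point of $C$. Being a subspace, it contains $C$.
Thus $D=\hat D$.
\end{proof}

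By \cite[Theorem 4.1 and Proposition 4.2]{chps}, a finite irreducible class whose algebra is not a Lie algebra
is of one of two kinds. It is \emph{orthogonal} if it is a class of reflections in a nondegenerate space $V$ over
$\F_3$ with $\dim V\geq7$, other than the class of $351$ points. Otherwise it is the class of
$\POmega_8^+(3)\spl\Sym_3$, $\Fi{23}$ or $\Fi{24}$, and its algebra has dimension $782$, $782$ or $3774$,
respectively \cite[Section 6]{chps}. After scaling the quadratic form $Q$, we identify an orthogonal class with
the set $D(V)$ of $1$-spaces $\langle v\rangle$ with $Q(v)=1$.

\begin{lemma}\label{lem:dims}
Let $D(V)$ and $D(V')$ be orthogonal classes.
\begin{enumerate}
\item If $\dim V<\dim V'$, then $\dim\OA(D(V))<\dim\OA(D(V'))$.
\item The dimension of $\OA(D(V))$ is neither $782$ nor $3774$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), embed $V$ isometrically in $V'$. A reflection in a nonsingular vector of $V^\perp$ acts nontrivially on
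$\OA(D(V'))$ and fixes $D(V)$ pointwise. So $D(V)$ spans a proper subalgebra, and this subalgebra has
$\OA(D(V))$ as a quotient.

If $\dim V\leq10$, then the dimensions in (b) are $104$, $260$, $286$, $780$, $860$, $2420$ and $2500$
\cite[Section 6]{chps}. Let $\dim V\geq11$, and let $z\in V$ be a nonzero singular vector. The points in $z^\perp$
fall into lines $\{\langle v\rangle,\langle v+z\rangle,\langle v-z\rangle\}$, one for each of the at least $3240$
points of $D(z^\perp/\langle z\rangle)$. Each such line $\{d,d',d''\}$ gives a hyperbolic pair $d+d'$, $d+d''$
orthogonal to the points of all the other lines. So the dimension is at least $6480$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aut}]
Suppose first that $D$ is irreducible. By Lemma \ref{lem:irr} so is $\hat D$, and by Lemma \ref{lem:dims}(b)
either both classes are orthogonal or neither is.

Let $D=D(V)$ and $\hat D=D(V')$. Then $\dim V=\dim V'$ by Lemma \ref{lem:dims}(a). So the simple group
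$S=\POmega(V)$ is a subgroup of $S'=\POmega(V')$ whose order has the same $3$-part. By a lemma of Tits
\cite[(1.6)]{seitz}, a proper subgroup of $S'$ containing a Sylow $3$-subgroup lies in a proper parabolic
subgroup, and so has a nontrivial normal $3$-subgroup. Hence $S=S'$. Both $D$ and $\hat D$ are orbits of this
group, so $D=\hat D$. By \eqref{eq:autgroup}, $\Aut(A)$ is the stabilizer of this reflection class in $\Aut(S)$,
which is $\mathrm{PO}(V)$. This is (a).

Let $D$ be the class of $\Fi{23}$ or $\Fi{24}$. Comparing dimensions and numbers of points gives $\hat D=D$. Both
groups have only inner automorphisms, so \eqref{eq:autgroup} gives (c) and half of (b).

Let $D$ be the class of $\POmega_8^+(3)\spl\Sym_3$, and let $X\supset D$ be the class of $\Fi{23}$ constructed in
Section \ref{sec:fi}. Modulo $2$, the Gram matrix of $X$ in $\N$ is alternating and has rank at most $783$. So
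$\dim\OA(X)\leq782=\dim\OA(D)$. Therefore $D$ spans $\OA(X)$ and $\OA(D)=\OA(X)$. By the previous case,
$\hat D=X$ and $\Aut(A)=\Fi{23}$.

Finally, suppose $\theta$ is nontrivial on $D$. If $\hat D=D$, then $\Aut(A)=\Aut(\Pi(D))$ by
\eqref{eq:autgroup}. Otherwise $\hat D$ is irreducible by Lemma \ref{lem:irr}, and $A=\F\otimes\OA(\hat D)$ is one
of the algebras already treated.
\end{proof}

\begin{remark}
The second alternative in Theorem \ref{thm:aut}(d) does occur. In the orthogonal class of $3321$ points in
dimension $9$, the points perpendicular to a singular vector form $378$ lines as in Lemma \ref{lem:dims}. Their
algebra has dimension $2\cdot378+104=860$, so it is the algebra of the whole class. We have not listed all
reducible classes with this property. By Lemma \ref{lem:irr}, this amounts to finding the connected subspaces
that span the algebras in (a)--(c).
\end{remark}

\end{document}
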